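\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\RPP}{\mathrm{RPP}}
\newcommand{\rk}{\operatorname{rk}}

\title{Multiplicative partition functions for reverse plane partitions\\ on $d$-complete posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kamioka attached to each non-vanishing solution of the discrete two-dimensional Toda molecule a product formula for bounded reverse plane partitions on a Young diagram. We define a Toda molecule on a colored poset, extend his theorem to all $d$-complete posets, and show that $d$-completeness is necessary. Specific solutions give generalizations of Proctor's formula for minuscule posets and of Gansner's formula for shifted shapes. The same induction proves Okada's conjectured $(q,t)$-hook formula for all $d$-complete posets.
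\end{abstract}

\section{Introduction}

A \emph{reverse plane partition} on a finite poset $P$ is an order-reversing map $\pi\colon P\to\mathbb{Z}_{\ge0}$. We write $\RPP(P,n)$ for the set of those with parts at most $n$, and $|\pi|$ for the sum of the parts. Young diagrams and shifted diagrams are ordered so that the northwest cell is the greatest.

Two classical generating functions for these objects are products: MacMahon's \cite{MacMahon} for rectangles with bounded parts, and Gansner's \cite{Gansner} for ordinary and shifted shapes with unbounded parts. Both extend to other posets. Proctor \cite{Proctor84} proved that
\begin{equation}\label{eq:Proctor}
 \sum_{\pi\in\RPP(P,n)}q^{|\pi|}=\prod_{p\in P}\frac{1-q^{n+\rk p}}{1-q^{\rk p}}
\end{equation}
for minuscule posets, the least element having rank $1$. For the larger class of $d$-complete posets, which contains all shapes, shifted shapes and rooted trees, Peterson and Proctor found the hook formula (see \cite{NO})
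\begin{equation}\label{eq:PP}
 \sum_{\pi\in\RPP(P,\infty)}z^{\pi}=\prod_{p\in P}\frac1{1-z^{\beta(p)}}.
\end{equation}
Here $z^\pi=\prod_p z_{c(p)}^{\pi(p)}$, $c(p)$ is the color of $p$, and $z^{\beta(p)}$ is its hook monomial.

Kamioka \cite[Theorem 6]{Kamioka} joined the bounded and unbounded theories for ordinary shapes. He showed that every non-vanishing solution to the discrete two-dimensional (2D) Toda molecule yields a weight on $\RPP(\lambda,n)$ whose total is a product. His proof uses determinants and planar lattice paths.

In this paper we remove the restriction to ordinary shapes. We introduce a Toda molecule whose unknowns $h_p(m)$ are indexed by the elements $p$ of a colored poset and by $m\ge0$. Each non-vanishing solution defines a weight $v$, and
\begin{equation}\label{eq:main}
 \sum_{\pi\in\RPP(P,n)}v(\pi)=\prod_{p\in P}\frac1{1-h_p(n)}
\end{equation}
for every $d$-complete $P$ and every $n$ (Theorem \ref{thm:main} in Section \ref{sec:main}). Conversely, \eqref{eq:main} for $n=1$ and all solutions forces $P$ to be $d$-complete (Theorem \ref{thm:converse}). Formula \eqref{eq:main} contains Kamioka's theorem, \eqref{eq:Proctor} and, as a limit, \eqref{eq:PP}. In Section \ref{sec:examples} it gives an explicit three-parameter product for every $d$-complete poset and a bounded version of Gansner's formula for every shifted shape.

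Okada \cite{Okada} conjectured a Macdonald-type $(q,t)$-deformation of \eqref{eq:PP}. He proved it for shapes and shifted shapes, and Ishikawa \cite{Ishikawa} for birds and banners. We prove the whole conjecture (Theorem \ref{thm:qt} in Section \ref{sec:qt}). A closely related conjecture on quiver varieties is studied in \cite{DKL}, where a proof for ADE quivers by Nakajima, Okounkov and Zhou is announced. The diagrams that occur here need not be of type ADE.

The key step is to delete a minimal element and sum over all the parts of its color at once. This is a weighted counterpart of the toggle construction of RSK, due to Pak \cite{Pak} for shapes and to Nguyen, Vulakh and Woodruff \cite{NVW} for $d$-complete posets. The resulting change of weights has the form of the reproduction procedure of Mukhin and Varchenko \cite{MV}, and our equations are a variant of the $Y$-systems surveyed in \cite{KNS}.

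\section{Solutions to the Toda molecule on a heap}\label{sec:solutions}

Fix a tree whose vertices are called \emph{colors}, and a positive integer $\mu_{ij}$ for each ordered pair of adjacent colors. Put $\mu_{ij}=0$ for all other pairs. By a \emph{heap} we mean a finite poset $P$ with a greatest element $o$, a rank function $\rk$ increasing by $1$ along covers, and a coloring $c$ such that
\begin{enumerate}[(i)]
\item elements of equal or adjacent colors are comparable;
\item if $p$ covers $u$, then $c(p)$ and $c(u)$ are adjacent.
\end{enumerate}
Elements of adjacent colors are called \emph{neighbors}. Since the tree is bipartite, ranks differ by an odd number between neighbors and by an even number within a color. We write
\[
 \mu(p,u)=\mu_{c(p)c(u)},\qquad e(u,p)=\Bigl\lfloor\frac{\rk p-\rk u}{2}\Bigr\rfloor\quad(u\le p).
\]
Let $\hat P$ be $P$ with a new element $\hat1$ covering $o$. We regard $\hat1$ as a neighbor of the elements of color $c(o)$, so that $\mu(p,\hat1)=\delta_{c(p),c(o)}$, and we always set $\pi(\hat1)=0$. We call the heap \emph{$d$-complete} if
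\begin{equation}\label{eq:D}
 \sum_{u\in\hat P,\ u>p}\mu(p,u)=2\,\#\{u\ge p: c(u)=c(p)\}-1\qquad\text{for all }p\in P.
\end{equation}

We recall from \cite{Proctor99a,Proctor99b,Stembridge} how this matches the usual notion; see \cite[Section 2]{NO} for a summary. Let $\alpha_i$ be the simple roots, with reflections $s_i\alpha_i=-\alpha_i$ and $s_i\alpha_j=\alpha_j+\mu_{ij}\alpha_i$ for $j\neq i$. Let $u_1,\dots,u_N$ list $P$ from the bottom along a linear extension. Condition \eqref{eq:D} says that $s_{c(u_1)}\cdots s_{c(u_N)}$ is minuscule for the fundamental weight of $c(o)$. The posets underlying $d$-complete heaps are exactly Proctor's connected $d$-complete posets. Each of these has a \emph{standard coloring}, which makes it a $d$-complete heap with all $\mu_{ij}\le1$. The vectors
\begin{equation}\label{eq:beta}
 \beta(u_k)=s_{c(u_1)}\cdots s_{c(u_{k-1})}\alpha_{c(u_k)}
\end{equation}
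are positive roots independent of the linear extension, and with $z^{\alpha_i}=z_i$ they give the hook monomials. Generating functions multiply over components, so we treat only connected posets.

Let $P$ be any heap. For quantities $h_p(m)$ in a field, where $p\in P$ and $m\ge0$, put
\[
 A_p(m)=h_p(m)\frac{1-h_p(m-1)}{1-h_p(m)},\qquad
 B_p(m)=h_p(m-1)\frac{1-h_p(m)}{1-h_p(m-1)}\qquad(m\ge1).
\]
The \emph{Toda molecule on $P$} consists of the boundary conditions $h_p(0)=0$ and the equations
\begin{equation}\label{eq:Toda}
 A_{p'}(m)\,B_p\bigl(m+e(p,p')\bigr)=\prod_{p<u<p'}h_u\bigl(m+e(u,p')\bigr)^{\mu(u,p')}\qquad(m\ge1),
\end{equation}
where $p<p'$ are any two consecutive elements of one color. A solution is \emph{non-vanishing} if $h_p(m)\ne0,1$ for $m\ge1$. Its \emph{coefficients} $y_p(m)$, $m\ge1$, are defined by
\begin{equation}\label{eq:y}
 y_p(m)=A_p(m)\prod_{u<p}h_u\bigl(m+e(u,p)\bigr)^{-\mu(u,p)},\qquad
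 y_{p'}(m)=y_p\bigl(m+e(p,p')\bigr),
\end{equation}
where $p$ is the lowest element of its color and $p'$ is any element of that color. The coefficients of the lowest elements parametrize the solutions.

\begin{prop}\label{prop:solutions}
Prescribe $y_p(m)$, for $m\ge1$ and $p$ lowest in its color, as positive reals or as indeterminates (not necessarily distinct). There is a unique non-vanishing solution with these coefficients. Each $Y_p(m)=h_p(m)/(1-h_p(m))$ with $m\ge1$ is a subtraction-free rational function of them.
\end{prop}

\begin{proof}
The definitions read
\begin{equation}\label{eq:Y}
 Y_p(0)=0,\quad Y_p(m)=A_p(m)\bigl(1+Y_p(m-1)\bigr),\quad
 h_p=\frac{Y_p}{1+Y_p},\quad B_p(m)=\frac{Y_p(m-1)}{1+Y_p(m)}.
\end{equation}
Proceed upwards through $P$. At each element, \eqref{eq:y} or \eqref{eq:Toda} determines $A$ from the lower elements, according as the element is lowest in its color or not. Then \eqref{eq:Y} determines $Y$, $h$ and $B$. We divide by $B_p(m)$ only for $m\ge2$, where it is nonzero.
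\end{proof}

\section{Interlacing combinatorics}\label{sec:interlacing}

Throughout this section $p$ is a minimal element of a heap $P$, and $P'=P\setminus\{p\}$. The elements of color $c(p)$ are $p_1>\dots>p_K=p$. All neighbors of $p$ lie above it.

A non-vanishing solution on $P$ restricts to one on $P'$. We write $y'$ for the coefficients of the restriction.

\begin{lem}\label{lem:change}
For $m\ge1$ we have $y_{p_k}(m)=A_p(m+e(p,p_k))$ and
\[
 y'_{p_k}(m)=\frac1{B_p(m+e(p,p_k))}\quad(k<K).
\]
If $c(u)\ne c(p)$, then $y'_u(m)=y_u(m)\,h_p(m+e(p,u))^{\mu(p,u)}$, the last factor being absent unless $u$ is a neighbor of $p$.
\end{lem}

\begin{proof}
By the second rule in \eqref{eq:y} it suffices to consider the lowest element of each color. The first and last assertions are then immediate from the first rule. The neighbors below $p_{K-1}$ all lie above $p$, so the formula for $y'_{p_{K-1}}$ is \eqref{eq:Toda} for $p<p_{K-1}$.
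\end{proof}

Let $0\le n\le\infty$. A \emph{background} is an order-reversing map $\rho$ from the subposet $\hat P\setminus\{p_1,\dots,p_K\}$ to the integers in $[0,n]$, with $\rho(\hat1)=0$. Every element of $\RPP(P,n)$ or $\RPP(P',n)$ restricts to a background.

\begin{lem}\label{lem:interlace}
Let $P$ be $d$-complete and let $\rho$ be a background. The neighbors $u\in\hat P$ of $p$, each taken $\mu(p,u)$ times, can be listed as
\[
 p_1^+,\ p_1^-,\ p_2^+,\ \dots,\ p_{K-1}^-,\ p_K^+
\]
so that $p_k^+$ covers $p_k$, $p_k$ covers $p_k^-$, and $\rho$ weakly increases along the list. The extensions of $\rho$ to $\RPP(P,n)$ are given by the independent conditions
\begin{equation}\label{eq:ranges}
 \rho(p_k^+)\le\pi(p_k)\le\rho(p_k^-)\quad(k<K),\qquad \rho(p_K^+)\le\pi(p_K)\le n.
\end{equation}
The extensions to $\RPP(P',n)$ are given by the conditions with $k<K$.
\end{lem}

\begin{proof}
Count neighbors with multiplicity. By \eqref{eq:D} there is one above $p_1$ and there are two between $p_{k+1}$ and $p_k$. There are no others. The one above $p_1$ covers it by (ii), and we call it $p_1^+$.

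Suppose that $\rk p_k-\rk p_{k+1}>2$, and take a saturated chain from $p_k$ down to $p_{k+1}$. Its second and penultimate elements are distinct neighbors, so they are the two in question. Call them $p_k^->p_{k+1}^+$. If instead the rank difference is $2$, then both neighbors, which may coincide, are covered by $p_k$ and cover $p_{k+1}$. Name them so that $\rho(p_k^-)\le\rho(p_{k+1}^+)$. Since also $p_k^+>p_k^-$, the map $\rho$ weakly increases along the list.

The conditions \eqref{eq:ranges} are clearly necessary. By this monotonicity they imply the required inequality between $p_k$ and each of its neighbors. By (ii) they are therefore sufficient.
\end{proof}

\section{Multiplicative partition functions for reverse plane partitions}\label{sec:main}

Given a non-vanishing solution on $P$ and an integer $n\ge0$, we define the weight of $\pi\in\RPP(P,n)$ by
\begin{equation}\label{eq:v}
 v(\pi)=\prod_{p\in P}\ \prod_{k=1}^{\pi(p)}y_p(n-k+1).
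\end{equation}
Our main result is as follows.

\begin{thm}\label{thm:main}
Let $P$ be a $d$-complete heap, let $h$ be a non-vanishing solution to the Toda molecule on $P$, and let $n\ge0$. Then
\[
 \sum_{\pi\in\RPP(P,n)}v(\pi)=\prod_{p\in P}\frac1{1-h_p(n)}.
\]
\end{thm}

\begin{proof}
Use the notation of Section \ref{sec:interlacing}, and let $v'$ be the weight on $\RPP(P',n)$. We show that for every background $\rho$
\begin{equation}\label{eq:local}
 \sum_{\pi\in\RPP(P,n)\text{ extending }\rho}v(\pi)
 =\frac1{1-h_p(n)}\sum_{\pi\in\RPP(P',n)\text{ extending }\rho}v'(\pi).
\end{equation}
The theorem follows by summing over $\rho$ and inducting from the empty poset.

Define $W(-1)=0$, $W(0)=1$ and $W(m)=W(m-1)/h_p(m)$ for $m\ge1$. The quantities
\[
 D(m)=W(m)-W(m-1)\quad(m\ge0),\qquad D'(m)=\frac1{W(m-1)}-\frac1{W(m)}\quad(m\ge1)
\]
equal $(1-h_p(m))W(m)$ and $(1-h_p(m))/W(m-1)$ respectively. Hence they are nonzero, and
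\[
 A_p(m)=\frac{D(m-1)}{D(m)}\quad(m\ge1),\qquad \frac1{B_p(m)}=\frac{D'(m-1)}{D'(m)}\quad(m\ge2).
\]
For $u\ge p$ in $\hat P$ put $m(u)=n-\pi(u)+e(p,u)$. By Lemma \ref{lem:change} the products in \eqref{eq:v} telescope:
\[
 v(\pi)=C\,R(\rho)\prod_{k\le K}D(m(p_k)),\qquad
 v'(\pi)=C'R(\rho)\prod_{u\in\hat P,\ u>p}W(m(u))^{\mu(p,u)}\prod_{k<K}D'(m(p_k)).
\]
Here $R(\rho)$ is the contribution to $v$ of the colors other than $c(p)$, and $C,C'$ are nonzero constants independent of $\pi$ and $\rho$. (The factor with $u=\hat1$ is constant.)

We have $e(p,p_k^+)=e(p,p_k)$ and, for $k<K$, $e(p,p_k^-)=e(p,p_k)-1$. So \eqref{eq:ranges} becomes $m(p_k^-)<m(p_k)\le m(p_k^+)$ for $k<K$, and $0\le m(p_K)\le m(p_K^+)$. With $W_k^\pm=W(m(p_k^\pm))$, the two sums in \eqref{eq:local} are therefore
\[
 C\,R(\rho)\,W_K^+\prod_{k<K}\bigl(W_k^+-W_k^-\bigr)
 \qquad\text{and}\qquad
 C'R(\rho)\,W_K^+\prod_{k<K}W_k^+W_k^-\Bigl(\frac1{W_k^-}-\frac1{W_k^+}\Bigr).
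\]
The first is $C/C'$ times the second, whatever $\rho$ is. To find this ratio take $\rho=0$. Then $\pi(p_k)=0$ for $k<K$, so the second sum is $1$ and the first is
\[
 \sum_{m=0}^n\frac{D(m)}{D(n)}=\frac{W(n)}{D(n)}=\frac1{1-h_p(n)}.\qedhere
\]
\end{proof}

We next check that this contains Kamioka's theorem. Color a shape $\lambda$ by $c(i,j)=j-i$. Take a non-vanishing solution to the discrete 2D Toda molecule
\[
 a^{(s,t+1)}_m+b^{(s+1,t)}_m=a^{(s,t)}_m+b^{(s,t)}_{m+1},\qquad
 a^{(s,t+1)}_mb^{(s+1,t)}_{m+1}=a^{(s,t)}_{m+1}b^{(s,t)}_{m+1},\qquad b^{(s,t)}_0=0.
\]
For the cell $(i,j)$ put $(s,t)=(\lambda'_1-i,\lambda_1-j)$ and
$h_{ij}(m)=b_m^{(s+1,t)}/a_m^{(s,t)}$, which equals $b_m^{(s,t)}/a_{m-1}^{(s,t+1)}$ for $m\ge1$.
The additive equation says $a_m^{(s,t+1)}(1-h_{ij}(m+1))=a_m^{(s,t)}(1-h_{ij}(m))$. Thus
\[
 A_{ij}(m)=\frac{b_m^{(s,t)}}{a_{m-1}^{(s,t)}},\qquad
 B_{ij}(m+1)=\frac{b_m^{(s+1,t)}}{a_m^{(s,t+1)}},\qquad
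 \frac1{1-h_{ij}(n)}=\prod_{m=0}^{n-1}\frac{a_m^{(s,t+1)}}{a_m^{(s,t)}},
\]
and \eqref{eq:Toda} follows by substitution. For the last cell $(i,j)$ of a diagonal, $y_{ij}(m)$ is obtained from $A_{ij}(m)$ by replacing the numerator with $a_m^{(s-1,t)}$ if $(i+1,j)\in\lambda$, and the denominator with $b_m^{(s,t-1)}$ if $(i,j+1)\in\lambda$. This is Kamioka's weight. The right-hand side of \eqref{eq:main} telescopes along rows to the product in \cite[Theorem 6]{Kamioka}.

No other heap satisfies Theorem \ref{thm:main}.

\begin{thm}\label{thm:converse}
Let $P$ be a heap. If \eqref{eq:main} holds for $n=1$ and every solution with positive real coefficients, then $P$ is $d$-complete.
\end{thm}

\begin{proof}
We use induction, the case $P=\{o\}$ being trivial. Let $p\ne o$ be minimal. As functions of the coefficients, the two sides of \eqref{eq:main} for $n=1$ are
\[
 Z_P(y)=\sum_{J}\prod_{u\in J}y_u(1),\qquad \Pi_P(y)=\prod_{u\in P}\bigl(1+Y_u(1)\bigr)=\bigl(1+y_p(1)\bigr)\Pi_{P'}(y'),
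\]
where $J$ runs over the order ideals. They are continuous by Proposition \ref{prop:solutions}.

Let $y_p(1)\to\infty$. By \eqref{eq:Y}, $h_p(m)\to1$ for all $m\ge1$. Since $A_p(m)B_p(m)=h_p(m)h_p(m-1)$, Lemma \ref{lem:change} gives $y'_u(m)\to y_u(m)$ for all $u\in P'$. Dividing $Z_P=\Pi_P$ by $y_p(1)$ and taking the limit, we get $Z_{P'}=\Pi_{P'}$ for all positive coefficients. By induction, \eqref{eq:D} holds at every element of $P'$. Moreover
\[
 Z_P(y)=\bigl(1+y_p(1)\bigr)Z_{P'}(y').
\]

Now put $y_p(m)=z$ for all $m$. Then $h_p(m)$ and $B_p(m+1)$ are $z+O(z^2)$ for $m\ge1$. Both sides above are polynomials in the independent variables $y_u(1)$ with $c(u)\ne c(p)$. Compare the coefficients of the product of all these variables. An order ideal containing all such $u$ contains every element except possibly $o$. So the order in $z$ is $K-\delta_{c(p),c(o)}$ on the left and $\sum_{u\in P}\mu(p,u)-(K-1)$ on the right. Their equality is \eqref{eq:D} at $p$.
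\end{proof}

\section{Examples}\label{sec:examples}

\paragraph{Monomial weights.}
Let $P$ be a $d$-complete heap and take $y_p(m)=z_{c(p)}$ in Proposition \ref{prop:solutions}. Then $v(\pi)=z^\pi$, so Theorem \ref{thm:main} factors the bounded generating function itself. We show that $h_p(n)\to z^{\beta(p)}$ as $n\to\infty$, which recovers \eqref{eq:PP}.

Say that a sequence $g(m)$, $m\ge1$, has type $\gamma$ if the $z^{-\gamma}g(m)$ are formal power series with constant term $1$ that tend to $1$. If $A_p(m)$ has type $\beta(p)$, then so do $h_p(m)$ and $B_p(m+1)$, by \eqref{eq:Y} and the positivity of $\beta(p)$. Expanding \eqref{eq:beta} gives
\[
 \beta(p)=\alpha_{c(p)}+\sum_{u<p}\mu(u,p)\beta(u),\qquad
 \beta(p)+\beta(p')=\sum_{p<u<p'}\mu(u,p')\beta(u),
\]
for $p$ lowest in its color and for consecutive $p<p'$ of one color respectively. Comparing with \eqref{eq:y} and \eqref{eq:Toda}, we see by upward induction that every $A_p(m)$ has type $\beta(p)$.

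\paragraph{A solution on every $d$-complete poset.}
Let $a,b,q$ be indeterminates and put
\[
 H(s,m)=s\,\frac{(1-q^m)(1-bq^m)}{(1-sq^m)(1-bsq^m)},\qquad \kappa(x)=q\,\frac{1-bx/q^2}{1-bx}.
\]

\begin{thm}\label{thm:rank}
Let $P$ be a connected $d$-complete poset with its standard coloring, and put $s_p=aq^{\rk p}$. Then $h_p(m)=H(s_p,m)$ is a non-vanishing solution. Its weight \eqref{eq:v} is a product of powers of monomials and binomials, and
\[
 \sum_{\pi\in\RPP(P,n)}v(\pi)=\prod_{p\in P}\frac{(1-s_pq^n)(1-bs_pq^n)}{(1-s_p)(1-bs_pq^{2n})}.
\]
In particular, if $P$ is minuscule and its least element has rank $1$, then
\begin{equation}\label{eq:Racah}
 \sum_{\pi\in\RPP(P,n)}q^{|\pi|}\prod_{p\in P}\bigl(1-bq^{\rk p+2n-2\pi(p)}\bigr)
 =\prod_{p\in P}\frac{(1-q^{n+\rk p})(1-bq^{n+\rk p})}{1-q^{\rk p}}.
\end{equation}
\end{thm}

\begin{proof}
From $1-H(s,m)=(1-s)(1-bsq^{2m})/\bigl((1-sq^m)(1-bsq^m)\bigr)$ we get
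\[
 A_p(m)=\kappa(s_pq^{2m})\,H(s_p/q,m),\qquad B_p(m)=H(s_pq,m-1)/\kappa(s_pq^{2m}).
\]
Let $p<p'$ be consecutive in one color, and let $e=e(p,p')$. Since $s_{p'}=s_pq^{2e}$, the left-hand side of \eqref{eq:Toda} is $H(s_{p'}/q,m)H(s_pq,m+e-1)$. So is the right-hand side: by Lemma \ref{lem:interlace}, applied to the elements $\ge p$, the two neighbors between $p$ and $p'$ have ranks $\rk p'-1$ and $\rk p+1$. The first assertions now follow from \eqref{eq:y} and Theorem \ref{thm:main}.

For minuscule $P$ put $a=1$. The order dual of $P$, with the same coloring, is the heap of the dual minuscule weight, so it satisfies \eqref{eq:D} too. Hence the lowest element of a color either is the least element of $P$, or has exactly one neighbor below it and covers that neighbor. As $H(1,m)=1$ for $m\ge1$, \eqref{eq:y} gives $y_p(m)=\kappa(q^{\rk p+2m})$ for all $p$. Then \eqref{eq:v} telescopes and yields \eqref{eq:Racah}.
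\end{proof}

The case $b=0$ of \eqref{eq:Racah} is \eqref{eq:Proctor}. For rectangles the weight in \eqref{eq:Racah} is the $q$-Racah weight of Borodin, Gorin and Rains \cite{BGR}.

\paragraph{Shapes and shifted shapes.}
Let $\xi_i,\eta_i,\zeta_i$ ($i\in\mathbb{Z}$) be indeterminates and put
\[
 T_{k,l}(X,Y)=\frac{(X-\zeta_k)(Y-\eta_l)(\eta_{l+1}-\zeta_{k+1})}{(X-\eta_{l+1})(Y-\zeta_{k+1})(\eta_l-\zeta_k)},\qquad
 S_k(X)=\frac{(1-X\eta_k)(1+\eta_{k+1})}{(X-\eta_{k+1})(1+\eta_k)}.
\]
For a shape, or a shifted shape with cells $i\le j$, label the southeast boundary as follows. Put $\omega_{j-i}=\xi_i$ if $(i,j)$ ends a row. Put $\omega_{j-i-1}=\eta_j$ if $(i,j)$ ends a column, where $i<j$ in the shifted case.

\begin{thm}\label{thm:shapes}
\begin{enumerate}[(a)]
\item Let $P$ be a shape, and define $v$ by \eqref{eq:v} with $y_{ij}(m)=T_{i-m,j-m}(\omega_{j-i},\omega_{j-i-1})$. Then
\[
 \sum_{\pi\in\RPP(P,n)}v(\pi)=\prod_{(i,j)\in P}\frac{(\xi_i-\eta_{j-n})(\eta_j-\zeta_{i-n})}{(\xi_i-\eta_j)(\eta_{j-n}-\zeta_{i-n})}.
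\]
\item Let $P$ be a shifted shape and set $\xi_i=\zeta_i=1/\eta_i$. Take the same $y_{ij}(m)$ for $i<j$, and $y_{ii}(m)=S_{i-m}(\omega_0)$. Then
\[
 \sum_{\pi\in\RPP(P,n)}v(\pi)=\prod_{(i,i)\in P}\frac{1-\eta_i\eta_{i-n}}{(1-\eta_i)(1+\eta_{i-n})}
 \prod_{\substack{(i,j)\in P\\ i<j}}\frac{(1-\eta_i\eta_{j-n})(1-\eta_j\eta_{i-n})}{(1-\eta_i\eta_j)(1-\eta_{i-n}\eta_{j-n})}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) Color by $j-i$. As is usual for $Y$-systems of type $A$ (cf.\ \cite{Volkov}), we use a cross-ratio:
\begin{equation}\label{eq:cross}
 h_{ij}(m)=\frac{(\xi_i-\zeta_{i-m})(\eta_j-\eta_{j-m})}{(\xi_i-\eta_{j-m})(\eta_j-\zeta_{i-m})}
 =1-\frac{(\xi_i-\eta_j)(\eta_{j-m}-\zeta_{i-m})}{(\xi_i-\eta_{j-m})(\eta_j-\zeta_{i-m})}.
\end{equation}
With $T=T_{i-m,j-m}$ and arbitrary $X,Y$, substitution gives
\begin{align*}
 A_{ij}(m)&=T(\xi_i,\eta_j),& B_{i+1,j+1}(m+1)&=1/T(\eta_{j+1},\xi_{i+1}),\\
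 h_{i,j+1}(m)&=T(\xi_i,Y)/T(\eta_{j+1},Y),& h_{i+1,j}(m)&=T(X,\eta_j)/T(X,\xi_{i+1}).
\end{align*}
These imply \eqref{eq:Toda}. If $(i,j)$ is last on its diagonal, its lower neighbors are those of $(i,j+1)$ and $(i+1,j)$ that lie in $P$. They end a column and a row respectively. So \eqref{eq:y} gives the stated coefficients, and Theorem \ref{thm:main} applies.

(b) Color by $j-i$, with $\mu_{01}=2$ and all other nonzero $\mu_{kl}$ equal to $1$. Then \eqref{eq:D} holds. Use \eqref{eq:cross} for $i<j$, and put
\[
 h_{ii}(m)=\frac{\eta_i-\eta_{i-m}}{1-\eta_i\eta_{i-m}}=1-\frac{(1-\eta_i)(1+\eta_{i-m})}{1-\eta_i\eta_{i-m}}.
\]
The square of $h_{ii}(m)$ is the value of \eqref{eq:cross} at $i=j$. Since $\mu_{01}=2$, the computation in (a) applies to all nonzero colors. For color $0$, with $S=S_{i-m}$,
\[
 A_{ii}(m)=S(\xi_i),\qquad B_{i+1,i+1}(m+1)=1/S(\eta_{i+1}),\qquad h_{i,i+1}(m)=S(\xi_i)/S(\eta_{i+1}).
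\]
These give \eqref{eq:Toda} and $y_{ii}(m)=S(\omega_0)$, and Theorem \ref{thm:main} applies again.
\end{proof}

If all $\zeta_i$ are equal and tend to infinity, (a) becomes Kamioka's example \cite[Theorem 7]{Kamioka}, with trace variables $z_\ell=\omega_{\ell-1}/\omega_\ell$. In (b) keep these $z_\ell$ for $\ell>0$, put $z_0=1/\omega_0$, and let $\eta_i\to0$ for $i\le0$. For large $n$ any fixed $\pi$ then has weight $z^\pi$, and the right-hand side is Gansner's product for shifted shapes.

For a general $d$-complete poset we do not know a solution that keeps all the $z_i$ free and whose weights and sum both factor into binomials. The first example has free variables, and Theorem \ref{thm:rank} has the factorization.

\section{A $(q,t)$-deformation}\label{sec:qt}

Let $P$ be a connected $d$-complete poset with its standard coloring. Parts are now unbounded. Put
\[
 f(N;E)=\prod_{j=0}^{N-1}\frac{1-q^jt^{E+1}}{1-q^{j+1}t^E},\qquad F(z)=\prod_{j\ge0}\frac{1-tq^jz}{1-q^jz}.
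\]
Okada's weight $V_P(\pi)$ is a product over the pairs $u<u'$ in $\hat P$. With $N=\pi(u)-\pi(u')$ and $E=e(u,u')$, a pair of neighbors contributes $f(N;E)$, a pair of the same color contributes $1/\bigl(f(N;E)f(N;E-1)\bigr)$, and other pairs contribute $1$. The following was conjectured in \cite[Section 4]{Okada}.

\begin{thm}\label{thm:qt}
For every connected $d$-complete poset $P$,
\[
 \sum_{\pi\in\RPP(P,\infty)}V_P(\pi)\,z^\pi=\prod_{p\in P}F\bigl(z^{\beta(p)}\bigr).
\]
\end{thm}

We need a substitute for \eqref{eq:local}. Fix integers $b_1\le a_1\le b_2\le\dots\le a_{K-1}\le b_K$ and $E_1<\dots<E_K$. Put $a_K=\infty$ and $E_{kl}=E_l-E_k$. For $L\in\{K-1,K\}$ and $x=(x_1,\dots,x_L)$ with $b_k\le x_k\le a_k$, define
\begin{multline*}
 \Phi_L(x)=\prod_{k\le K}f(x_k-b_k;0)f(a_k-x_k;0)\\
 \times\prod_{k<l\le K}\frac{f(x_l-b_k;E_{kl})f(a_l-x_k;E_{kl})}{f(x_l-x_k;E_{kl})}\cdot
 \frac{f(x_l-a_k;E_{kl}-1)f(b_l-x_k;E_{kl}-1)}{f(x_l-x_k;E_{kl}-1)}.
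\end{multline*}
Here every $f$ involving $a_K$ is omitted, and so is every $f$ involving $x_K$ when $L=K-1$.

\begin{lem}\label{lem:qt}
Summing over all such integer vectors $x$, we have
\[
 \sum_x\Phi_K(x)\,z^{\sum_{k\le K}(x_k-b_k)}=F(z)\sum_x\Phi_{K-1}(x)\,z^{\sum_{k<K}(a_k-x_k)}.
\]
\end{lem}

Transformations of this kind are known in the theory of multiple hypergeometric series (cf.\ \cite{LSW}). We derive the form we need from the skew Cauchy identity for Macdonald polynomials.

\begin{proof}
First let $E_k=k$. By translation we may assume $b_1=0$. For a horizontal strip $\lambda/\sigma$, the Pieri coefficients are
\[
 \varphi_{\lambda/\sigma}=\prod_{i\le j}\frac{f(\lambda_i-\sigma_j)f(\sigma_i-\lambda_{j+1})}{f(\lambda_i-\lambda_j)f(\sigma_i-\sigma_{j+1})},\qquad
 \psi_{\lambda/\sigma}=\prod_{i\le j}\frac{f(\lambda_i-\sigma_j)f(\sigma_i-\lambda_{j+1})}{f(\lambda_i-\lambda_{j+1})f(\sigma_i-\sigma_j)},
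\]
where each $f$ has second argument $j-i$. They are zero for other pairs of partitions, and they satisfy
\begin{equation}\label{eq:Cauchy}
 \sum_\lambda\varphi_{\lambda/\sigma}\psi_{\lambda/\tau}z^{|\lambda|-|\sigma|}
 =F(z)\sum_\nu\varphi_{\tau/\nu}\psi_{\sigma/\nu}z^{|\tau|-|\nu|};
\end{equation}
see \cite[Chapter VI, Sections 6--7]{Macdonald} and, for this form of the coefficients, \cite[Section 2]{Okada}. Take $\sigma=(b_K,\dots,b_2)$ and $\tau=(a_{K-1},\dots,a_1)$. The contributing partitions are exactly $\lambda=(x_K,\dots,x_1)$ and $\nu=(x_{K-1},\dots,x_1)$ with $b_k\le x_k\le a_k$. Substitution gives
\[
 \varphi_{\lambda/\sigma}\psi_{\lambda/\tau}=\frac{\Phi_K(x)}{\Delta},\qquad
 \varphi_{\tau/\nu}\psi_{\sigma/\nu}=\frac{\Phi_{K-1}(x)}{\Delta},
\]
where $\Delta=\prod_{i\le j<K}f(\sigma_i-\sigma_{j+1};j-i)f(\tau_i-\tau_j;j-i)$. So in this case the lemma is \eqref{eq:Cauchy}.

For the general case fix the differences $N_k=a_k-b_k$, $k<K$, and use the $x_k-b_k$ as summation indices. The coefficient of a given power of $z$ on either side is a finite sum whose range depends only on the $N_k$. Divide both sides by
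\[
 \prod_{k<l<K}f(a_l-b_k;E_{kl})\prod_{k<l\le K}f(b_l-a_k;E_{kl}-1).
\]
For each $k<l$ and each $E\in\{E_{kl},E_{kl}-1\}$, the factors $f(\,\cdot\,;E)$ belonging to $(k,l)$ now occur equally often in the numerator and the denominator of every summand. Their first arguments are $b_l-b_k$ plus integers determined by the $N_k$ and the summation indices. For $s\ge s'$,
\[
 \frac{f(b_l-b_k+s;E)}{f(b_l-b_k+s';E)}=\prod_{j=s'}^{s-1}\frac{1-q^jtU}{1-q^{j+1}U},\qquad U=q^{b_l-b_k}t^E.
\]
Hence the two coefficients are values of fixed rational functions over $\mathbb{Q}(q,t)$ at
\[
 U_k=q^{b_{k+1}-b_k}t^{E_{k+1}-E_k}\qquad(k<K).
\]
No factor vanishes at any of these points, because all arguments of $f$ are nonnegative. By the first case the two functions agree at $U_k=q^{N_k+j_k}t$ for all $j_1,\dots,j_{K-1}\ge0$. These points form a product of infinite sets, so the functions are equal.
\end{proof}

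\begin{proof}[Proof of Theorem \ref{thm:qt}]
Write $G_P$ for the left-hand side, with $G_\emptyset=1$. Use the notation of Section \ref{sec:interlacing}, put $i=c(p)$, and fix a background $\rho$. Set
\[
 b_k=\rho(p_k^+),\qquad a_k=\rho(p_k^-),\qquad x_k=\pi(p_k),\qquad E_k=e(p_k,p_1).
\]
By Lemma \ref{lem:interlace} these satisfy the hypotheses of Lemma \ref{lem:qt}, and the $x_k$ have the same ranges as there. For $k<l$ the covering relations give
\[
 e(p_l,p_k)=e(p_l,p_k^+)=e(p_l^-,p_k)=E_{kl},\qquad e(p_l,p_k^-)=e(p_l^+,p_k)=E_{kl}-1.
\]
So the pairs containing an element of color $i$ contribute $\Phi_K(x)$ to $V_P$ and $\Phi_{K-1}(x)$ to $V_{P'}$. The remaining pairs contribute the same factor to both, and it depends only on $\rho$.

Multiply Lemma \ref{lem:qt}, at $z=z_i$, by that factor and by $z_i^{b_1+\dots+b_K}\prod_{c(u)\ne i}z_{c(u)}^{\rho(u)}$. In the sum on the right, the exponent of $z_i$ becomes the sum of $\rho$ over all neighbors of $p$, minus $x_1+\dots+x_{K-1}$. This is its exponent in $s_i(z^\pi)$ for $\pi\in\RPP(P',\infty)$, where $s_i(z^\gamma)=z^{s_i\gamma}$. Summing over $\rho$ gives
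\[
 G_P=F(z_i)\,s_i(G_{P'}).
\]
The substitution is well defined on series because $s_i$ is injective on exponents. By \eqref{eq:beta}, the roots $\beta$ of $P$ are $\alpha_i$ and the images under $s_i$ of those of $P'$. The theorem follows by induction.
\end{proof}

\end{document}
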